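\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[Equilateral and separated sets]
{Equilateral and separated sets in Banach spaces with many copies of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that there is a nonmeager set of reals of cardinality $\omega_1$, Koszmider and Ryduchowski constructed a nonseparable Hilbert generated Banach space which contains $\ell_2$ in each nonseparable subspace, has no uncountable equilateral set, and has no uncountable $(1+\varepsilon)$-separated set of unit vectors for any $\varepsilon>0$. We construct such a space in ZFC.

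Under their hypothesis, or just under $\mathfrak b=\omega_1$, we obtain such a space with a complemented copy of $\ell_2$ in each infinite dimensional subspace. So the uncountable version of the Elton--Odell theorem can fail in a Hilbert generated space which does not contain $c_0$. Outside the class of Hilbert generated spaces we find, in ZFC, a nonseparable $\ell_2$-saturated space whose unit sphere is a countable union of sets of diameters less than $1$. In all three results $\ell_2$ may be replaced by any $\ell_p$ with $1\leq p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\X$ be a real Banach space and $\delta>0$.
\begin{itemize}
\item A set $S\subseteq\X$ is $\delta$-separated if all distances between its distinct points are at least $\delta$. It is equilateral if these distances are all equal.
\item $\X$ is $\Y$-saturated if each of its infinite dimensional subspaces contains an isomorphic copy of the space $\Y$.
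\item $\X$ is Hilbert generated if it is the closure of the range of a bounded operator defined on a Hilbert space.
\end{itemize}
\end{definition}

By a theorem of Elton and Odell \cite{eo}, the unit sphere of an infinite dimensional Banach space contains an infinite $(1+\varepsilon)$-separated set for some $\varepsilon>0$. They also observed that in $c_0(\omega_1)$ no such set is uncountable. In contrast, H\'ajek, Kania and Russo \cite{hkr} found uncountable sets of this kind in all nonseparable reflexive spaces.

The first ZFC examples of nonseparable spaces without uncountable equilateral sets are due to Koszmider \cite{concentrate} and to Koszmider and Wark \cite{kw}. The sphere of the space of \cite{concentrate} has no uncountable $1$-separated subset, and there are spheres which are countable unions of sets of diameters less than $1$ (Guzm\'an, Hru\v s\'ak and Koszmider \cite{ghk}). None of these spaces is Hilbert generated.

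Koszmider and Ryduchowski \cite{kr} asked how close to reflexivity such phenomena can occur. Their main result, Theorem 2 of \cite{kr}, assumes that some set of reals of cardinality $\omega_1$ is nonmeager. Its first part concerns renormings of $\ell_2(\omega_1)$. Its second part, which is our subject, provides a nonseparable Hilbert generated space with a copy of $\ell_2$ in each nonseparable subspace, with no uncountable equilateral set and with no uncountable $(1+\varepsilon)$-separated set in the sphere. They left open whether the hypothesis is needed, and showed that it is needed for the class of spaces they use (see also \cite{ramsey}). Similarly, Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr} obtained a combinatorial space without uncountable equilateral sets from a Suslin tree, and proved that under ${\sf MA}(\omega_1)$ there is no such nonseparable combinatorial space.

The space of \cite{kr} has separable subspaces which are far from reflexive: it contains $c_0$ (Proposition \ref{unconditional}). As far as we know, so do all previously published nonseparable spaces without uncountable $(1+\varepsilon)$-separated sets of unit vectors. Our main result shows that neither the additional axiom nor the presence of $c_0$ is necessary.

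\begin{theorem}\label{main}
Let $1\leq p<\infty$.
\begin{enumerate}
\item In {\rm ZFC} there is a Hilbert generated Banach space of density $\omega_1$, with a $1$-unconditional basis, in which every nonseparable subspace contains a complemented copy of $\ell_p$.
\item If $\mathfrak b=\omega_1$, in particular if there is a nonmeager set of reals of cardinality $\omega_1$, then there is a Hilbert generated Banach space of density $\omega_1$ in which every infinite dimensional subspace contains a complemented copy of $\ell_p$.
\item In {\rm ZFC} there is a Banach space of density continuum in which every infinite dimensional subspace contains a complemented copy of $\ell_p$, and whose unit sphere is a countable union of sets of diameters less than $1$.
\end{enumerate}
Moreover, these spaces can be chosen so that each of them is strictly convex, has no uncountable equilateral set, and has no uncountable $(1+\varepsilon)$-separated set in its unit sphere for any $\varepsilon>0$.
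\end{theorem}
\begin{proof}
Item (1) follows from Propositions \ref{basic}, \ref{nonseparable}, \ref{no-sets} and \ref{rising}. Item (2) follows from Propositions \ref{basic}, \ref{coloring}, \ref{saturated}, \ref{no-sets} and \ref{linked}. Item (3) is contained in Proposition \ref{tree}.
\end{proof}

For $p=2$, item (1) is Theorem 2 (2) of \cite{kr} with no set-theoretic hypothesis, and item (2) strengthens its conclusion. The copies of $\ell_p$ are complemented in the whole space. We have not been able to decide whether (2) holds in ZFC. Items (1) and (3) show that the axiom can be dropped if one gives up either the separable subspaces or Hilbert generation.

All three norms are $\ell_p$-sums of norms equivalent to the supremum norm. This way of producing copies of $\ell_p$ comes from the interpolation method of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{dfjp} and its use by Neidinger \cite{neidinger}. As in \cite{eo, kr}, separated sets are excluded by finding, in any long block sequence, two vectors whose difference is hardly longer than either of them. In \cite{kr} the same coloring must also yield pairs which are far apart, and this requires an extra axiom. For (1) we avoid this in two ways: copies of $\ell_p$ come from a condition on triples of ordinals rather than pairs, and equilateral sets are excluded by strict convexity. For (2) the basis has to be conditional. We use alternating sums and a coding in the spirit of Maurey and Rosenthal \cite{mr} and of Argyros, L\'opez-Abad and Todorcevic \cite{alt}. For (3) we combine alternating sums with the construction of \cite{concentrate}.

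Section 2 introduces the norms and Section 3 reduces their properties to combinatorial conditions. These conditions are verified for items (1) and (2) in Sections 4 and 5. Section 6 deals with item (3), and Section 7 contains questions.

Subspaces are closed and linear. We put $\N=\omega\setminus\{0\}$. For sets of ordinals, $A<B$ means that each element of $A$ is below each element of $B$. If $x$ is a real function on $\Gamma$, then $\supp(x)$ is the set where it is nonzero, and $P_Ax$ is the function equal to $x$ on $A$ and to $0$ elsewhere. For finitely supported $f$ we write $\langle f,x\rangle=\sum_\gamma f(\gamma)x(\gamma)$. The set of nonzero, rational valued, finitely supported functions on $\omega_1$ is denoted by $Q$. The number $p\in[1,\infty)$ is fixed throughout.

\section{Signed sets, norms and colorings}

\begin{definition}\label{def-F}
A signed set in $\Gamma$ is a finitely supported function $f\colon\Gamma\to\{-1,0,1\}$. Its size $|f|$ is the cardinality of its support. Given a family $\F$ of signed sets, $x\in\ell_\infty(\Gamma)$ and $n\in\N$, put
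$$|x|_n=\sup\big(\{5\|x\|_\infty\}\cup\{|\langle f,x\rangle|: f\in\F,\ |f|\leq 8^n\}\big),$$
$$\|x\|_\F=\Big(\sum_{n\in\N}\big(4^{-n}|x|_n\big)^p\Big)^{1/p},\qquad \LL_\F=\{x\in\ell_\infty(\Gamma):\|x\|_\F<\infty\}.$$
We say that $\F$ is large on $S\subseteq\Gamma$ if for each $N\in\N$ there is $f\in\F$ with $|f|=N$ and $\supp(f)\subseteq S$.
\end{definition}

Each $|\ |_n$ is a norm and $5\|x\|_\infty\leq|x|_n\leq8^n\|x\|_\infty$. The map $x\mapsto(x,x,\dots)$ identifies $\LL_\F$ isometrically with the closed subspace of constant sequences in
$$\V=\Big(\bigoplus_{n\in\N}\big(\ell_\infty(\Gamma),4^{-n}|\ |_n\big)\Big)_{\ell_p}.$$
So $\LL_\F$ is a Banach space. The Cauchy--Schwarz inequality gives $|x|_n\leq5\cdot8^{n/2}\|x\|_2$, and hence
$$\|x\|_\infty\leq\|x\|_\F\leq13\|x\|_2.\leqno(*)$$

To obtain strict convexity on $\omega_1$ we use Day's norm on $c_0(\omega_1)$,
$$D(x)=\sup\Big\{\Big(\sum_{k=1}^m4^{-k}x(\alpha_k)^2\Big)^{1/2}: m\in\N,\ \alpha_1,\dots,\alpha_m<\omega_1\text{ distinct}\Big\}.$$
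It satisfies $\frac12\|x\|_\infty\leq D(x)\leq\|x\|_\infty$ and is strictly convex \cite{day}.

\begin{definition}\label{def-X}
Let $\F$ be a family of signed sets in $\omega_1$ and let $d\colon[\omega_1]^2\to\omega$. For $x\in c_0(\omega_1)$ and $n\in\N$ put
$$q_n(x)=\sup\{D(P_Ax): A\subseteq\omega_1\text{ is finite and }d\leq n\text{ on }[A]^2\}.$$
The space $\X_{\F,d}$ is the closure of $c_{00}(\omega_1)$ in $\LL_\F$, equipped with the norm
$$\|x\|_{\F,d}=\Big(\|x\|_\F^2+\sum_{n\in\N}2^{-n}q_n(x)^2\Big)^{1/2}.$$
\end{definition}

By $(*)$ this closure is included in $c_0(\omega_1)$. As $q_n(x)\leq\|x\|_\infty$, the norms $\|\ \|_{\F,d}$ and $\|\ \|_\F$ are equivalent on it.

\begin{proposition}\label{basic}
$\X_{\F,d}$ is a strictly convex Hilbert generated Banach space of density $\omega_1$.
\end{proposition}
\begin{proof}
By $(*)$ the inclusion of $\ell_2(\omega_1)$ in $\X_{\F,d}$ is bounded and has dense range, and the unit vector basis is $1$-separated. It remains to check strict convexity. For any norm $q$ we have
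$$2q(x)^2+2q(y)^2-q(x+y)^2\geq(q(x)-q(y))^2\geq0.$$
Suppose that $x$, $y$ and $\frac{x+y}2$ are unit vectors of $\X_{\F,d}$. Then the left-hand side vanishes for $q=\|\ \|_{\F,d}$, and so it vanishes for each $q_n$. Thus $q_n(x)=q_n(y)=q_n(\frac{x+y}2)$ for all $n$. The norms $q_n$ increase pointwise to $D$, because $d$ is bounded on each finite set. So $D(x)=D(y)=D(\frac{x+y}2)$, which gives $x=y$.
\end{proof}

\begin{definition}\label{def-flat}
A block sequence is a sequence $(x_\xi)_{\xi<\omega_1}$ in $Q$ such that $\supp(x_\xi)<\supp(x_\eta)$ and $\|x_\xi\|_\infty=\|x_\eta\|_\infty$ for all $\xi<\eta$. A pair $(\F,d)$ as in Definition \ref{def-X} is flat if the following hold.
\begin{enumerate}
\item $P_{\omega_1\setminus\gamma}f\in\F$ for all $f\in\F$ and $\gamma<\omega_1$.
\item For every block sequence and every $m\in\N$ there are $\xi<\eta$ such that
\begin{enumerate}
\item $d(\alpha,\beta)>m$ for all $\alpha\in\supp(x_\xi)$ and $\beta\in\supp(x_\eta)$,
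\item $|\langle f,x_\xi-x_\eta\rangle|\leq5\|x_\xi\|_\infty$ for each $f\in\F$ whose support meets both $\supp(x_\xi)$ and $\supp(x_\eta)$.
\end{enumerate}
\end{enumerate}
\end{definition}

We will use two colorings. The first exists in ZFC. Since each $\beta<\omega_1$ is countable, we may fix for the rest of the paper a function $e\colon[\omega_1]^2\to\omega$ such that $\alpha\mapsto e(\alpha,\beta)$ is injective on $\beta$ for every $\beta<\omega_1$. The second is needed only in Section 5.

\begin{definition}
A function $c\colon[\omega_1]^2\to\omega$ is a strong coloring if, whenever $k\in\omega$ and $A_\xi$ for $\xi<\omega_1$ are nonempty finite subsets of $\omega_1$ with $A_\xi<A_\eta$ for $\xi<\eta$, there are $\xi<\eta$ such that $c(\alpha,\beta)=k$ for all $\alpha\in A_\xi$ and $\beta\in A_\eta$.
\end{definition}

The existence of such a function is known as ${\rm Pr}_1(\omega_1,\omega_1,\omega,\omega)$. Recall that $\mathfrak b$ is the least cardinality of a subset of $\omega^\omega$ unbounded in the order of eventual domination. It is not greater than the cardinality of any nonmeager set of reals.

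\begin{proposition}[Todorcevic \cite{stevo}]\label{coloring}
If $\mathfrak b=\omega_1$, then there is a strong coloring.
\end{proposition}

Under the hypothesis of \cite{kr} this also follows from Corollaries 3.2 and 3.3 of Kojman, Rinot and Stepr\=ans \cite{krs}.

\section{General spaces $\LL_\F$ and $\X_{\F,d}$}

\begin{lemma}\label{lp}
Let $\Y$ be a subspace of $\LL_\F$.
\begin{enumerate}
\item If $\|\ \|_\F$ and $\|\ \|_\infty$ are not equivalent on $\Y$, then $\Y$ contains a copy of $\ell_p$ complemented in $\LL_\F$.
\item Suppose that there is $\delta>0$ such that for every $N\in\N$ there are $f\in\F$ and $y\in\Y$ with $|f|=N$, $\|y\|_\infty\leq1$ and $\langle f,y\rangle\geq\delta N$. Then these norms are not equivalent on $\Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) take $y_k\in\Y$ with $\|y_k\|_\F=1$ and $\|y_k\|_\infty\to0$. Then $\lim_k|y_k|_n=0$ for each $n$. So, passing to a subsequence, we find finite intervals $I_1<I_2<\dots$ of $\N$ and unit vectors $z_k\in\V$ supported by $I_k$ such that $\sum_k\|y_k-z_k\|_\V<1$. Let $z_k^*$ be a norm one functional which depends only on the coordinates in $I_k$ and satisfies $z_k^*(z_k)=1$. The vectors $z_k$ span an isometric copy of $\ell_p$, and $v\mapsto\sum_kz_k^*(v)z_k$ is a projection onto it. The operator $v\mapsto v+\sum_kz_k^*(v)(y_k-z_k)$ is an automorphism of $\V$ sending $z_k$ to $y_k$. Hence the $y_k$ span a copy of $\ell_p$ complemented in $\V$, and so in $\LL_\F$.

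For (2) take $N=8^n$. The corresponding $y$ satisfies $\|y\|_\F\geq4^{-n}|y|_n\geq\delta2^n$.
\end{proof}

\begin{proposition}\label{nonseparable}
If $\F$ is large on every uncountable subset of $\omega_1$, then every nonseparable subspace of $\X_{\F,d}$ contains a complemented copy of $\ell_p$.
\end{proposition}
\begin{proof}
Let $\Y$ be such a subspace. By Lemma \ref{lp} (1) it is enough to refute the assumption that $\|\ \|_\F$ and $\|\ \|_\infty$ are equivalent on $\Y$. Under this assumption $\Y$ is a nonseparable subspace of $c_0(\omega_1)$. For $\gamma<\omega_1$ the operator $P_\gamma$ has separable range, so it is not bounded below on $\Y$.

Fix $N\in\N$. As supports are countable, we can recursively choose increasing countable ordinals $\gamma_\xi$ and vectors $y_\xi\in\Y$ for $\xi<\omega_1$ such that
$$\|y_\xi\|_\infty=1,\qquad\|P_{\gamma_\xi}y_\xi\|_\infty\leq\frac1{2N},\qquad\supp(y_\xi)\subseteq\gamma_{\xi+1}.$$
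Thus $|y_\xi|\leq\frac1{2N}$ outside the interval $[\gamma_\xi,\gamma_{\xi+1})$, and these intervals are pairwise disjoint. Choose $\alpha_\xi$ in this interval with $|y_\xi(\alpha_\xi)|=1$. There is $f\in\F$ whose support is $\{\alpha_\xi:\xi\in I\}$ for some $I$ of cardinality $N$. The vector
$$y=\sum_{\xi\in I}f(\alpha_\xi)y_\xi(\alpha_\xi)\,y_\xi$$
satisfies $\|y\|_\infty\leq\frac32$ and $f(\alpha_\xi)y(\alpha_\xi)\geq\frac12$ for $\xi\in I$. So $\frac23y$ is as in Lemma \ref{lp} (2) with $\delta=\frac13$, a contradiction.
\end{proof}

We recall two classical facts. If $K$ is a scattered locally compact Hausdorff space, then $C_0(K)$ is $c_0$-saturated (Pe\l czy\'nski and Semadeni \cite{ps}). This applies in particular to $c_0(\omega_1)$. Rosenthal's lemma (see \cite{diestel}) says that if $\mu_l$ for $l\in\N$ are uniformly bounded nonnegative measures on $\N$ and $\delta>0$, then there is an infinite $I\subseteq\N$ with $\mu_l(I\setminus\{l\})<\delta$ for all $l\in I$.

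\begin{proposition}\label{saturated}
Suppose that $\F$ is large on every infinite subset of $\Gamma$ and that $\Z$ is a $c_0$-saturated subspace of $\ell_\infty(\Gamma)$. Then every infinite dimensional subspace $\Y$ of $\LL_\F$ which is included in $\Z$ contains a copy of $\ell_p$ complemented in $\LL_\F$. In particular, if $\Gamma=\omega_1$, every infinite dimensional subspace of $\X_{\F,d}$ contains a complemented copy of $\ell_p$.
\end{proposition}
\begin{proof}
Again assume that the two norms are equivalent on $\Y$. Then $\Y$ is closed in $\Z$ and so contains a copy of $c_0$. Hence there are $\delta>0$ and $y_k\in\Y$ for $k\in\N$ such that $\|y_k\|_\infty>2\delta$ and $\|\sum_ka_ky_k\|_\infty\leq\max_k|a_k|$ for all finite sequences of scalars. In particular $\sum_k|y_k(\gamma)|\leq1$ for every $\gamma\in\Gamma$.

Choose $\gamma_k$ with $|y_k(\gamma_k)|>2\delta$. Rosenthal's lemma for $\mu_l(A)=\sum_{k\in A}|y_k(\gamma_l)|$ gives an infinite $I\subseteq\N$ such that
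$$\sum_{k\in I\setminus\{l\}}|y_k(\gamma_l)|<\delta\quad\text{for all }l\in I.$$
The points $\gamma_l$ for $l\in I$ are therefore distinct. Given $N$, take $f\in\F$ with support $\{\gamma_l:l\in J\}$, where $J\subseteq I$ has $N$ elements, and put
$$y=\sum_{k\in J}f(\gamma_k)\operatorname{sgn}(y_k(\gamma_k))\,y_k.$$
Then $\|y\|_\infty\leq1$ and $f(\gamma_l)y(\gamma_l)>\delta$ for all $l\in J$. This contradicts Lemma \ref{lp} (2), so Lemma \ref{lp} (1) applies to $\Y$.
\end{proof}

\begin{lemma}\label{convex}
If a strictly convex Banach space has an uncountable equilateral set, then its unit ball has an uncountable $(1+\varepsilon)$-separated subset for some $\varepsilon>0$.
\end{lemma}
\begin{proof}
Let $S$ be an uncountable set in which all distances equal $1$. Fix distinct $a,b\in S$ and put $z=\frac{a+b}2$. For $x\in S\setminus\{a,b\}$ the vector $x-z$ is the midpoint of the distinct unit vectors $x-a$ and $x-b$, so $\|x-z\|<1$. Hence for some $\varepsilon>0$ uncountably many of the vectors $(1+\varepsilon)(x-z)$ lie in the unit ball. Their mutual distances are $1+\varepsilon$.
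\end{proof}

\begin{proposition}\label{no-sets}
If $(\F,d)$ is flat, then the unit ball of $\X_{\F,d}$ has no uncountable $(1+\varepsilon)$-separated subset for any $\varepsilon>0$, and $\X_{\F,d}$ has no uncountable equilateral set.
\end{proposition}
\begin{proof}
By Proposition \ref{basic} and Lemma \ref{convex} only the first statement needs a proof. Suppose that it fails. The elements of $Q$ which lie in the unit ball are dense in it. So, decreasing $\varepsilon$, we may assume that the separated set consists of such elements.

By the $\Delta$-system lemma there are $\gamma<\omega_1$ and distinct members $y_\xi$ of this set, for $\xi<\omega_1$, such that the vectors $P_\gamma y_\xi$ are all equal and the vectors $x_\xi=P_{\omega_1\setminus\gamma}y_\xi$ form a block sequence. The $x_\xi$ are still $(1+\varepsilon)$-separated. The projection $P_{\omega_1\setminus\gamma}$ does not increase the norms $q_n$, and by Definition \ref{def-flat} (1) it does not increase the norms $|\ |_n$. So $\|x_\xi\|_{\F,d}\leq1$.

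For $x\in Q$ the sequences $(|x|_n)_{n\in\N}$ and $(q_n(x)^2)_{n\in\N}$ are nondecreasing and take finitely many values, all of them rational. There are only countably many such sequences. So we may assume that $|x_\xi|_n$ and $q_n(x_\xi)$ do not depend on $\xi$, for any $n$.

Fix $m$ with $1+2^{-m}<(1+\varepsilon)^2$. Take $\xi<\eta$ as in Definition \ref{def-flat} (2) and put $w=x_\xi-x_\eta$. Then $\|w\|_\infty=\|x_\xi\|_\infty\leq1$. Let $f\in\F$ and $|f|\leq8^n$. If $\supp(f)$ meets at most one of the two supports, then $|\langle f,w\rangle|\leq\max(|x_\xi|_n,|x_\eta|_n)=|x_\xi|_n$. If it meets both, then $|\langle f,w\rangle|\leq5\|x_\xi\|_\infty\leq|x_\xi|_n$ by (b). So $|w|_n\leq|x_\xi|_n$ for all $n$, and $\|w\|_\F\leq\|x_\xi\|_\F$.

If $n\leq m$ and $d\leq n$ on $[A]^2$, then by (a) the set $A$ meets at most one of the two supports. So $q_n(w)\leq q_n(x_\xi)$ for $n\leq m$. For $n>m$ we have $q_n(w)\leq\|w\|_\infty\leq1$. Altogether
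$$\|w\|_{\F,d}^2\leq\|x_\xi\|_{\F,d}^2+2^{-m}<(1+\varepsilon)^2,$$
a contradiction.
\end{proof}

\section{A Hilbert generated space from a sequence of injections}

\begin{definition}
A finite $A\subseteq\omega_1$ is rising if
$$e(\alpha,\beta)=e(\alpha,\gamma)<e(\beta,\gamma)$$
for all $\alpha<\beta<\gamma$ in $A$. The family of all signed sets with rising supports is denoted by $\F_e$.
\end{definition}

\begin{proposition}\label{rising}
The family $\F_e$ is large on every uncountable subset of $\omega_1$, the pair $(\F_e,e)$ is flat, and the unit vector basis of $\X_{\F_e,e}$ is $1$-unconditional.
\end{proposition}
\begin{proof}
Let $S\subseteq\omega_1$ be uncountable and $m\in\omega$. Fix $m+2$ elements of $S$. If $\beta\in S$ lies above all of them, then by injectivity one of them, say $\alpha$, satisfies $e(\alpha,\beta)>m$. Hence there are $\alpha\in S$, $n>m$ and an uncountable $S'\subseteq S$ above $\alpha$ such that $e(\alpha,\beta)=n$ for all $\beta\in S'$. Iterating, we get $\alpha_1<\alpha_2<\dots$ in $S$ and $n_1<n_2<\dots$ such that $e(\alpha_i,\alpha_j)=n_i$ for $i<j$. All finite subsets of $\{\alpha_i:i\in\N\}$ are rising, so $\F_e$ is large on $S$.

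The family $\F_e$ is closed under restrictions and changes of signs. This gives the unconditionality and Definition \ref{def-flat} (1). For (2), let $A_\xi$ be the supports of the terms of a block sequence and let $m\in\N$. Passing to an uncountable subsequence and increasing $m$, we may assume that $e\leq m$ on each $[A_\xi]^2$. Only finitely many $\alpha<\min A_\omega$ satisfy $e(\alpha,\beta)\leq m$ for some $\beta\in A_\omega$. So for $\eta=\omega$ there is $\xi<\omega$ for which (a) holds.

Suppose that a rising set $A$ contains $\alpha\in A_\xi$ and $\beta\in A_\eta$. If it contained two points $\alpha'<\alpha''$ of $A_\xi$, we would have $e(\alpha',\alpha'')\leq m<e(\alpha',\beta)$. If it contained two points $\beta'<\beta''$ of $A_\eta$, we would have $e(\beta',\beta'')\leq m<e(\alpha,\beta')$. Both are impossible in a rising set. So $A\cap(A_\xi\cup A_\eta)=\{\alpha,\beta\}$, and (b) holds even with $2$ in place of $5$.
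\end{proof}

Neither this space nor the Hilbert generated space of \cite{kr} is $\ell_p$-saturated, for the following general reason.

\begin{proposition}\label{unconditional}
Suppose that $\X$ has a normalized $1$-unconditional basis $(u_\alpha)_{\alpha<\omega_1}$ and that its unit sphere has no uncountable $(1+\varepsilon)$-separated subset for any $\varepsilon>0$. Then $\X$ contains a copy of $c_0$.
\end{proposition}
\begin{proof}
Put $u_A=\sum_{\alpha\in A}u_\alpha$. Call a nonempty finite set $A$ terminal if $\|u_A\|<2$ and $\|u_A+u_\beta\|\geq2$ for all $\beta>\max A$. Suppose that there are terminal sets above every countable ordinal. Then there are $r<2$ and terminal sets $A_\xi$ for $\xi<\omega_1$ such that $\|u_{A_\xi}\|\leq r$ and $A_\xi<A_\eta$ for $\xi<\eta$. By unconditionality, for $\xi<\eta$ and $\beta\in A_\eta$ we have
$$\Big\|\frac{u_{A_\xi}}{\|u_{A_\xi}\|}-\frac{u_{A_\eta}}{\|u_{A_\eta}\|}\Big\|\geq\frac1r\|u_{A_\xi}+u_\beta\|\geq\frac2r,$$
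contrary to the hypothesis.

So there is no terminal set above some $\gamma<\omega_1$. We can then choose $\gamma<\alpha_1<\alpha_2<\dots$ with $\|u_{\alpha_1}+\dots+u_{\alpha_k}\|<2$ for all $k$. By unconditionality $(u_{\alpha_k})_{k\in\N}$ is equivalent to the basis of $c_0$.
\end{proof}

\section{An $\ell_p$-saturated Hilbert generated space from a strong coloring}

Fix a strong coloring $c$. We need a family of signed sets which is large on every infinite set and still forms a flat pair. The idea is to let the color of a single pair $\{\alpha,\beta\}$ determine the relevant part of any difference $x-y$ that has to be kept short. Ramsey's theorem then provides alternating sums which are small on all such differences.

\begin{lemma}\label{codes}
There are sets $Q_k$ for $k\in\omega$ with union $Q$, each of them listed for infinitely many $k$, such that whenever $x,y\in Q_k$ we have
\begin{enumerate}
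\item $\|x\|_\infty=\|y\|_\infty$,
\item $P_{\beta+1}x=P_{\beta+1}y$ for every $\beta\in\supp(x)\cap\supp(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix distinct $r_\beta\in2^\omega$ for $\beta<\omega_1$. Let $x\in Q$ have support $\{\beta_1<\dots<\beta_l\}$, and let $n$ be the least number for which the sequences $r_{\beta_i}\rest n$ are distinct. The code of $x$ is
$$\Big(l,\ n,\ (r_{\beta_i}\rest n)_{i\leq l},\ (x(\beta_i))_{i\leq l},\ (e(\beta_i,\beta_j))_{i<j\leq l}\Big).$$
There are countably many codes. Let $(Q_k)_{k\in\omega}$ list, with infinite repetitions, the classes of vectors having the same code. Then (1) is clear.

For (2), let $y$ have the same code as $x$ and support $\{\beta_1'<\dots<\beta_l'\}$, and suppose that $\beta=\beta_j=\beta'_{j'}$. The sequence $r_\beta\rest n$ occurs only once in the code, so $j=j'$. For $i<j$ we get $e(\beta_i,\beta)=e(\beta_i',\beta)$, and so $\beta_i=\beta_i'$. As $x(\beta_i)=y(\beta_i')$ for all $i$, (2) follows.
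\end{proof}

\begin{definition}
A pair $(x,y)$ of elements of $Q$ is linked if $\supp(x)<\supp(y)$ and there is $k\in\omega$ such that $x,y\in Q_k$ and $c(\alpha,\beta)=k$ for all $\alpha\in\supp(x)$ and $\beta\in\supp(y)$.

A signed set $g$ is admissible if $|\langle g,x-y\rangle|\leq5\|x\|_\infty$ for every linked pair $(x,y)$ such that $\supp(g)$ meets both $\supp(x)$ and $\supp(y)$. The family $\F_c$ consists of all signed sets $f$ such that $P_{\omega_1\setminus\gamma}f$ is admissible for every $\gamma<\omega_1$.
\end{definition}

\begin{proposition}\label{linked}
The pair $(\F_c,c)$ is flat and $\F_c$ is large on every infinite subset of $\omega_1$.
\end{proposition}
\begin{proof}
Condition (1) of Definition \ref{def-flat} is built into the definition of $\F_c$. Given a block sequence and $m\in\N$, there is $k>m$ such that uncountably many of its terms belong to $Q_k$. As $c$ is strong, two of these terms form a linked pair with the color $k$. For them (a) holds because $k>m$, and (b) holds because the members of $\F_c$ are admissible. So $(\F_c,c)$ is flat.

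To prove largeness we define vectors $w_{\alpha\beta}$ for $\alpha<\beta<\omega_1$. If there is a linked pair $(x,y)$ with $\alpha\in\supp(x)$ and $\beta\in\supp(y)$, put
$$w_{\alpha\beta}=\frac{P_{\alpha+1}x-P_{\beta+1}y}{\|x\|_\infty}.$$
Otherwise put $w_{\alpha\beta}=0$. For any such pair both $x$ and $y$ belong to $Q_{c(\alpha,\beta)}$. So by Lemma \ref{codes} the vector $w_{\alpha\beta}$ does not depend on the choice of the pair. It vanishes above $\beta$. Also $\|w_{\alpha\beta}\|_\infty\leq1$, since $x$ and $y$ have disjoint supports and equal supremum norms.

Let $S\subseteq\omega_1$ be infinite and $N\in\N$. Color each triple $\alpha<\beta<\gamma$ from $S$ by
$$\big(\lfloor Nw_{\beta\gamma}(\alpha)\rfloor,\ \lfloor Nw_{\alpha\gamma}(\beta)\rfloor\big).$$
There are finitely many colors, so Ramsey's theorem gives a monochromatic set $A=\{\alpha_1<\dots<\alpha_N\}\subseteq S$. Thus, for any $\alpha<\beta$ in $A$, the values of $w_{\alpha\beta}$ on $A\cap\alpha$ differ from each other by less than $1/N$. The same is true of its values on $A\cap(\alpha,\beta)$.

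Let $f$ be the signed set with support $A$ given by $f(\alpha_i)=(-1)^i$. We claim that $f\in\F_c$. Let $g=P_{\omega_1\setminus\gamma}f$ and $B=\supp(g)$. Suppose that $(x,y)$ is linked and that $B$ meets both supports. Put
$$\alpha=\max(B\cap\supp(x)),\qquad\beta=\max(B\cap\supp(y)).$$
On $B$ the vector $x-y$ coincides with $\|x\|_\infty w_{\alpha\beta}$. So we need to show that $|\langle g,w_{\alpha\beta}\rangle|\leq5$.

Only $\alpha$, $\beta$ and the points of $B\cap\alpha$ and $B\cap(\alpha,\beta)$ contribute to this sum. Each of the last two sets consists of consecutive elements of $A$, so the signs of $g$ alternate on it. Split each of them into pairs of neighbors and at most one remaining point. There are at most $N/2$ pairs, and each contributes less than $1/N$ in absolute value. There are at most four other points, including $\alpha$ and $\beta$, and each contributes at most $1$. Hence $|\langle g,w_{\alpha\beta}\rangle|\leq\frac12+4<5$.
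\end{proof}

\section{An $\ell_p$-saturated space from the Cantor tree}

This section is in ZFC. Let $T=2^{<\omega}$ and let $|t|$ be the length of $t\in T$. For $r\in2^\omega$ let $b_r\in\ell_\infty(T)$ be the characteristic function of the branch $\{r\rest n:n\in\omega\}$. Let $E$ be the linear span of $c_{00}(T)$ and all the $b_r$. The branches form an almost disjoint family, so the closure $\Z$ of $E$ in $\ell_\infty(T)$ is a Johnson--Lindenstrauss space \cite{jl}. It is isometric to $C_0(K)$ for a scattered locally compact $K$ (see \cite{concentrate}), and hence it is $c_0$-saturated.

\begin{definition}
A sequence $(t_1,\dots,t_N)$ in $T$ is a comb along $r\in2^\omega$ if
\begin{enumerate}
\item $|t_k|<|t_l|$ and $t_l$ extends $r\rest|t_k|$ whenever $k<l$,
\item either all the $t_k$ are initial segments of $r$, or none of them is.
\end{enumerate}
The family $\F_T$ consists of the signed sets $f$ supported by a comb $(t_1,\dots,t_N)$ and satisfying $f(t_k)=(-1)^k$.
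\end{definition}

\begin{lemma}\label{combs}
$ $
\begin{enumerate}
\item $\F_T$ is large on every infinite subset of $T$.
\item $|\langle f,b_s\rangle|\leq1$ for all $f\in\F_T$ and $s\in2^\omega$. In particular $E\subseteq\LL_{\F_T}$.
\item Suppose that $h\in\N$ and $r_i,r_i'\in2^\omega$ for $i\leq m$ satisfy $r_i\rest h=r_i'\rest h=s_i$, where the $s_i$ are distinct. Let $u\in c_{00}(T)$ and
$$y=u+\sum_{i\leq m}a_ib_{r_i},\qquad w=\sum_{i\leq m}a_i(b_{r_i}-b_{r_i'}).$$
Then $w(t)=0$ for $|t|\leq h$, $\|w\|_\infty\leq\max_i|a_i|$ and $\|w\|_{\F_T}\leq\|y\|_{\F_T}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S\subseteq T$ be infinite. By K\"onig's lemma there is $r\in2^\omega$ such that each $r\rest n$ has infinitely many extensions in $S$. If $S$ contains infinitely many initial segments of $r$, they provide combs of all lengths. Otherwise remove them from $S$, start with any $t_1\in S$, and recursively choose $t_{k+1}\in S$ extending $r\rest(|t_k|+1)$.

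(2) If all the $t_k$ are initial segments of $r$, then the branch of $s$ contains exactly the first $j$ of them for some $j$, and the alternating sum is $0$ or $-1$. If none is, then the $t_k$ are pairwise incomparable, so the branch contains at most one of them. Thus $|b_s|_n=5$ for all $n$, and $b_s\in\LL_{\F_T}$. By $(*)$ also $c_{00}(T)\subseteq\LL_{\F_T}$.

(3) Put $a=\max_i|a_i|$. The function $b_{r_i}-b_{r_i'}$ is supported by proper extensions of $s_i$, which gives the first two statements. Let $f\in\F_T$ come from a comb along $r$. Among the terms of the comb which are longer than $h$, all but the first extend $r\rest h$. So $\langle f,b_{r_i}-b_{r_i'}\rangle\neq0$ for at most two indices $i$, and $|\langle f,w\rangle|\leq4a$ by (2). On the other hand $y(r_i\rest n)=a_i$ for large $n$, so $\|y\|_\infty\geq a$. Hence $|w|_n\leq5a\leq|y|_n$ for every $n$.
\end{proof}

Following \cite{concentrate}, we add a Hilbertian term to the norm. Put
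$$\tau(x)=\Big(\sum_{t\in T}8^{-|t|}x(t)^2\Big)^{1/2}.$$
Then $\tau(x)\leq2\|x\|_\infty$, and $\tau(x)\leq2^{-h}\|x\|_\infty$ if $x(t)=0$ for all $|t|\leq h$. Let $\X_T$ be the closure of $E$ in $\LL_{\F_T}$, with the equivalent norm $\|x\|=\|x\|_{\F_T}+\tau(x)$.

\begin{proposition}\label{tree}
$\X_T$ is a strictly convex Banach space of density continuum in which every infinite dimensional subspace contains a complemented copy of $\ell_p$. Its unit sphere is a countable union of sets of diameters less than $1$. Consequently the sphere has no uncountable $1$-separated subset, and $\X_T$ has no uncountable equilateral set.
\end{proposition}
\begin{proof}
The vectors $b_r$ are $1$-separated, so the density is continuum. The norm is strictly convex because $\tau$ is a strictly convex norm. As $\X_T\subseteq\Z$, the statement about $\ell_p$ follows from Lemma \ref{combs} (1) and Proposition \ref{saturated}.

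For each unit vector $x$ choose a rational $\theta$ with $0<5\theta\leq\tau(x)$. Choose $y=u+\sum_{i\leq m}a_ib_{r_i}$ such that $\|x-y\|<\theta$, the $r_i$ are distinct, and the $a_i$ and the values of $u\in c_{00}(T)$ are rational. Then choose $h$ so that the nodes $s_i=r_i\rest h$ are distinct and $2^{-h}|a_i|<\theta$ for all $i$. There are only countably many tuples $(\theta,u,h,(a_i,s_i)_{i\leq m})$.

Suppose that $x$ and $x'$ have the same tuple, and let $y$ and $y'$ be their approximations. Lemma \ref{combs} (3) applies to $w=y-y'$. It gives $\tau(w)<\theta$ and
$$\|w\|_{\F_T}\leq\|y\|_{\F_T}\leq\|x\|_{\F_T}+\theta=1-\tau(x)+\theta\leq1-4\theta.$$
Therefore $\|x-x'\|\leq2\theta+\|w\|_{\F_T}+\tau(w)\leq1-\theta$. This gives the required cover of the sphere, and a $1$-separated set meets each member of the cover at most once.

Finally, an uncountable equilateral set could be scaled and translated so that it contains $0$ and has all distances equal to $1$. Its other points would form an uncountable $1$-separated subset of the sphere.
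\end{proof}

\section{Questions}

\begin{question}$ $
\begin{enumerate}
\item Is there, in {\rm ZFC}, a nonseparable $\ell_2$-saturated Hilbert generated Banach space whose unit sphere has no uncountable $(1+\varepsilon)$-separated subset for any $\varepsilon>0$?
\item Is it consistent that every nonseparable Hilbert generated Banach space either contains $c_0$ or has an uncountable $(1+\varepsilon)$-separated set of unit vectors for some $\varepsilon>0$?
\item Is there, in {\rm ZFC}, a space as in Theorem \ref{main} (1) of density continuum?
\end{enumerate}
\end{question}

A positive answer to (2) would give a negative answer to (1). The space $\X_T$ does not settle (1): it is nonseparable and countably many functionals separate its points, so it is not Hilbert generated. The construction of Section 5 does not settle it either, because there are no strong colorings under Martin's axiom and the negation of the continuum hypothesis. For spaces with a $1$-unconditional basis of length $\omega_1$ the dichotomy in (2) holds in ZFC by Proposition \ref{unconditional}.

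\begin{thebibliography}{99}

\bibitem{alt} S. Argyros, J. L\'opez-Abad, S. Todorcevic, \emph{A class of Banach spaces with few non-strictly singular operators}, J. Funct. Anal. 222 (2005), 306--384.

\bibitem{bmr} P. Borodulin-Nadzieja, M. Marsy, K. Ryduchowski, \emph{Non-separable combinatorial Banach spaces}, arXiv:2610.01919.

\bibitem{dfjp} W. Davis, T. Figiel, W. Johnson, A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem{day} M. Day, \emph{Strict convexity and smoothness of normed spaces}, Trans. Amer. Math. Soc. 78 (1955), 516--528.

\bibitem{diestel} J. Diestel, \emph{Sequences and series in Banach spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

\bibitem{eo} J. Elton, E. Odell, \emph{The unit ball of every infinite-dimensional normed linear space contains a $(1+\varepsilon)$-separated sequence}, Colloq. Math. 44 (1981), 105--109.

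\bibitem{ghk} O. Guzm\'an, M. Hru\v s\'ak, P. Koszmider, \emph{Almost disjoint families and the geometry of nonseparable spheres}, arXiv:2212.05520.

\bibitem{hkr} P. H\'ajek, T. Kania, T. Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. 373 (2020), 6961--6998.

\bibitem{jl} W. Johnson, J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. 17 (1974), 219--230.

\bibitem{krs} M. Kojman, A. Rinot, J. Stepr\=ans, \emph{Ramsey theory over partitions III: Strongly Luzin sets and partition relations}, arXiv:2104.09148.

\bibitem{concentrate} P. Koszmider, \emph{Banach spaces in which large subsets of spheres concentrate}, arXiv:2104.05335.

\bibitem{ramsey} P. Koszmider, \emph{On Ramsey-type properties of the distance in nonseparable spheres}, arXiv:2308.07668.

\bibitem{kr} P. Koszmider, K. Ryduchowski, \emph{Equilateral and separated sets in some Hilbert generated Banach spaces}, arXiv:2301.07413.

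\bibitem{kw} P. Koszmider, H. Wark, \emph{Large Banach spaces with no infinite equilateral sets}, arXiv:2104.05330.

\bibitem{mr} B. Maurey, H. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem{neidinger} R. Neidinger, \emph{Factoring operators through hereditarily-$\ell^p$ spaces}, Banach spaces (Columbia, Mo., 1984), Lecture Notes in Math. 1166, Springer, 1985, 116--128.

\bibitem{ps} A. Pe\l czy\'nski, Z. Semadeni, \emph{Spaces of continuous functions III}, Studia Math. 18 (1959), 211--222.

\bibitem{stevo} S. Todorcevic, \emph{Oscillations of real numbers}, Logic Colloquium '86, North-Holland, 1988, 325--331.

\end{thebibliography}

\end{document}
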